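\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{{\bf Green functions and Martin compactification \\ for random walks related to surfaces \\ and cluster algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random walks given by repeated multiplication in a commutative algebra with a positive basis. For the bracelets of a closed hyperbolic surface and for the theta functions of a cluster algebra, we compute the exact asymptotic of the Green functions along every sequence of states going to infinity, with or without drift. With a drift, the Martin boundary is Thurston's sphere of projective measured laminations, or its tropical analogue. Without drift, it is a point. For general positive bases with highest weights, and non-zero drift, we obtain the logarithmic asymptotic and show that the whole Martin boundary is minimal.
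\end{abstract}

\noindent\textit{Keywords: Green functions, Martin compactification, positive bases, Teichm\"uller space, cluster algebras.}

\smallskip
\noindent\textit{AMS 2020 Subject Classification: primary 60J50, 31C35; secondary 13F60, 30F60.}

\section{Introduction and main results}
\label{intro}

Consider an irreducible transient Markov chain on a countable set, and let $G_{b}^{a}$ be its Green function, the expected time spent at $b$ when starting from $a$. Fix a reference state $o$. The \emph{Martin boundary} consists of the limits of the kernels $a\mapsto G_b^a/G_b^o$ as $b\to\infty$, and adding it to the state space gives the \emph{Martin compactification}. Each positive harmonic function is in a unique way an integral over the minimal points of this boundary, see \cite{Dyn}. The minimal points can often be found by algebraic means. The compactification is harder to obtain, since it requires a control of the Green functions along all sequences of states.

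\medskip

For \emph{homogeneous} walks in $\Z^d$ with bounded jumps, there are two classical answers. If the drift is not zero, the boundary is the sphere of directions (P.~Ney and F.~Spitzer \cite{NS}). If the drift is zero and $d\geq 3$, it is a point \cite{Spi}.

Among \emph{non-homogeneous} walks, those killed at the boundary of a cone have received much attention. P.~Biane \cite{Bi1,Bi2} obtains such walks in Weyl chambers from tensor products of representations, and finds their minimal harmonic functions. B.~Collins \cite{Col} studies their Martin compactification for SU($n$) and a non-zero drift. In \cite{Ras}, K.~Raschel treats a family of zero drift walks containing the one of SU(3): he finds the asymptotic of the Green functions along all paths, and deduces that the boundary is a point. The last conclusion has since been extended to a large class of convex cones in \cite{DRTW}, building on \cite{DW}. For a non-zero drift in the quarter plane see \cite{KM,IL}, and for affine buildings see \cite{RT}. In all these lattice models, homogeneity fails only near the boundary of one cone.

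\medskip

In this paper we start from the algebraic origin of the walk of SU(3), and we prove the theorems of Ney and Spitzer for walks of the same origin whose homogeneity fails along infinitely many walls.

Let $A$ be a commutative real algebra with a countable basis $B$ containing $1$. We write $[b]f$ for the coefficient of $b\in B$ in $f\in A$, $A_+$ for the set of elements with non-negative coefficients, and $f\preceq g$ if $g-f\in A_+$. We suppose that the basis is \emph{positive}, which means that $A_+$ is stable under products. Let $X$ be the set of algebra morphisms $A\to\R$ that are positive on $B$, with the topology of pointwise convergence. We view the elements of $A$ as functions on $X$.

Fix $W\in A_+$, and suppose it \emph{irreducible}: for all $a,b\in B$ there is $n$ with $[b](aW^n)>0$. Each $x\in X$ with $W(x)\leq 1$ defines a sub-Markov chain on $B$, with transition probabilities $[b](aW)\,b(x)/a(x)$. Its Green function is $G_b^a\,b(x)/a(x)$, where from now on
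\begin{equation}
\label{green}
G_b^a=\sum_{n\geq 0}\,[b](aW^n).
\end{equation}
These chains are Doob transforms of one another and have the same Martin compactification. Laurent polynomials give the homogeneous walks, and by analogy with them we speak of a \emph{non-zero drift} if $\inf W<1$ and of a \emph{zero drift} if $\inf W=1$. If $B$ is the set of irreducible characters of SU(3) and $3W$ is the standard character, then (\ref{green}) is the Green function of the killed walk of \cite{Bi1,Ras}, and the harmonic polynomial $ij(i+j)$ is twice the dimension. It is classical that minimal harmonic functions are multiplicative in this setting; see \cite{Bi2}, and \cite{GLT} for general positive bases.

Our main result concerns two families of algebras. In each of them the basis $(b_\lambda)_{\lambda\in\Lambda}$ is indexed by the integer points of a cone $\LL$ homeomorphic to $\R^d$, with $b_0=1$. There is also a manifold $\M\subset X$ of dimension $d$ with a volume form, and a length function $\ell_\xi$ on $\M$ for each $\xi\in\LL$.

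\medskip

\noindent\textbf{(S) Surfaces.} Let $\M$ be the Teichm\"uller space of a closed oriented surface of genus $g\geq2$, so that $d=6g-6$. We equip it with $2^{3-4g}$ times the Weil--Petersson volume. Let $\LL$ be the space of measured laminations, and $\ell_\xi$ \emph{half} the hyperbolic length of $\xi$. The set $\Lambda$ consists of the multicurves $\lambda=\sum k_j\gamma_j$, where the $k_j$ are positive integers and the $\gamma_j$ are disjoint, non-isotopic, essential simple closed curves. The \emph{bracelets}
\[
b_\lambda=\prod_j 2\cosh(k_j\ell_{\gamma_j})
\]
form a basis of the algebra of trace functions on $\M$, and D.~Thurston \cite{DTh} proves that it is positive. One step of the walk consists in drawing a further multicurve on the surface and resolving the crossings. The algebra is finitely generated and $[1]b_\lambda^2>0$, so $W$ is irreducible as soon as the bracelets that it charges generate $A$.

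\medskip

\noindent\textbf{(C) Cluster algebras.} Let $A$ be an upper cluster algebra with initial variables $z_1,\dots,z_d$, the frozen ones being inverted. We suppose that the exchange matrix has full rank and that the full Fock--Goncharov conjecture holds, in the sense of \cite[Definition 0.6]{GHKK}. The latter is true when there is a green-to-red sequence. With suitable frozen variables this covers acyclic seeds, double Bruhat cells and most spaces of higher Teichm\"uller theory, see \cite{GHKK,Qin}. The \emph{theta functions} $b_\lambda$, $\lambda\in\Lambda=\Z^d$, of M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich then form a positive basis. Here $\M=X$ is $\R^d$, through $z_i=e^{x_i}$, with the Lebesgue measure. We take $\LL=\R^d$, and $\ell_\xi$ is the limit of $k^{-1}\ln b_{\lambda_k}$ when $\lambda_k/k\to\xi$. Any $W$ charging the $b_{\pm e_i}$ is irreducible.

The walk is homogeneous deep inside each cluster cone, with jumps that depend on the cone. For instance, for the exchange relations $z_{n-1}z_{n+1}=1+z_n^c$, there are five cones if $c=1$ and infinitely many if $c\geq2$. If $c\geq3$, they miss an open sector of the plane.

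\medskip

We write $G_\lambda^\mu$ for $G_{b_\lambda}^{b_\mu}$. If $Q$ is a positive definite quadratic form on a tangent space of $\M$, then $Q^*$ is the dual form and $\det Q$ is computed with the volume of $\M$.

\begin{thm}
\label{main}
Suppose that $A$ is of type {\rm(S)} or {\rm(C)} and that $W$ is irreducible. Fix $\mu\in\Lambda$.

{\rm(i)} Suppose that $\min_\M W<1$. For $\xi\in\LL\setminus\{0\}$, the maximum of $\ell_\xi$ on $\{W\leq1\}$ is attained at a single point $x_\xi$. At this point $W=1$ and $\dd\ell_\xi=t_\xi\,\dd W$ with $t_\xi>0$. For $\lambda\in\Lambda\setminus\{0\}$, the function $t_\lambda\ln W-\ell_\lambda$ is smooth near $x_\lambda$, and its Hessian $Q_\lambda$ at $x_\lambda$ is positive definite. As $\lambda\to\infty$ in any way,
\begin{equation}
\label{asymp1}
G_\lambda^\mu\sim\frac{b_\mu(x_\lambda)\,e^{-\ell_\lambda(x_\lambda)}}{\big[(2\pi)^{d-1}\det Q_\lambda\;Q_\lambda^*(\dd W(x_\lambda))\big]^{1/2}}.
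\end{equation}

{\rm(ii)} Suppose that $\min_\M W=1$ and $d\geq3$. The minimum is attained at a single point $x_0$, where the Hessian $Q$ of $W$ is positive definite. As $\lambda\to\infty$ in any way,
\begin{equation}
\label{asymp2}
G_\lambda^\mu\sim\frac{\Gamma(d/2-1)}{2\pi^{d/2}(\det Q)^{1/2}}\;\frac{b_\mu(x_0)\,e^{-\ell_\lambda(x_0)}}{Q^*(\dd\ell_\lambda(x_0))^{d/2-1}}.
\end{equation}
\end{thm}

For example, the zero drift walk on the multicurves of a surface spends at $\lambda$ an expected time of order $\ell_\lambda(x_0)^{8-6g}$.

\begin{cor}
\label{martin}
In case {\rm(i)}, the Martin compactification is obtained by adding to $\Lambda$ the sphere of rays of $\LL$. For a surface, this is Thurston's sphere of projective measured laminations. Every boundary point is minimal, and the ray of $\xi$ corresponds to the harmonic function $\mu\mapsto b_\mu(x_\xi)$. In case {\rm(ii)}, the Martin boundary is a single point.
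\end{cor}

Part of this needs very little structure. We say that a positive basis \emph{has highest weights} if it is indexed by $\Lambda=\LL\cap\Z^d$, where $\LL$ is a rational polyhedral convex cone, possibly $\R^d$, in such a way that:
\begin{itemize}
\item[(H1)] $b_0=1$ and $b_{\lambda+\mu}\preceq b_\lambda b_\mu$ for all $\lambda,\mu\in\Lambda$;
\item[(H2)] $\ln b_\lambda=\ell_\lambda+o(|\lambda|)$ uniformly on compact subsets of $X$, where $\ell$ is continuous on $\LL\times X$, positively homogeneous in the first variable, and $\sup_X\ell_\xi=\infty$ for $\xi\neq0$.
\end{itemize}
This holds for Laurent monomials, for the characters of a compact connected Lie group, and in case (C).

\begin{thm}
\label{general}
Suppose that the basis has highest weights, that $W$ is irreducible and that $\inf_XW<1$. For $\xi\in\LL\setminus\{0\}$, the maximum of $\ell_\xi$ on $\{W\leq1\}$ is attained at a single point $x_\xi$. As $\lambda\to\infty$,
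\[
\ln G_\lambda^0=-\ell_\lambda(x_\lambda)+o(|\lambda|),\qquad G_\lambda^\mu/G_\lambda^0=b_\mu(x_\lambda)+o(1).
\]
The Martin boundary is $\{x_\xi:\xi\neq0\}=\{x\in X:W(x)=1\}$, and all its points are minimal.
\end{thm}

Section~\ref{log} proves Theorem~\ref{general}. It deduces a ratio limit from a logarithmic estimate, an idea that goes back to \cite{CE} and is used for Martin kernels in \cite{IL}. The logarithmic estimate comes from a fixed ray argument in the spirit of \cite{Fur}, which is also related to the spectral theorem of \cite{Str}.

Section~\ref{explicit} writes $G_\lambda^\mu$ exactly in terms of a homogeneous walk, which depends on $\lambda$ and may have unbounded jumps. In case (C) this uses the broken lines of \cite{GHKK}. In case (S) it uses expansions in shear coordinates; their positivity is a familiar fact \cite{WTh2,Bon,FG}, and for surfaces with marked points they are identified with broken line expansions in \cite{MQ}. When $\lambda$ stays in one cluster cone, Theorem~\ref{main} reduces in this way to \cite{NS,Spi}. The difficulty is to treat all $\lambda$ at once. Section~\ref{asymptotic} does so by showing that all these homogeneous walks form a relatively compact family, whose limits are aperiodic.

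\section{Logarithmic asymptotic of the Green functions}
\label{log}

In this section $W$ is irreducible and $\rho=\inf_XW<1$. We set $D=\{x\in X:W(x)\leq1\}$. We will constantly use that
\begin{equation}
\label{trivial}
[b]f\leq f(x)/b(x),\qquad f\in A_+,\ b\in B,\ x\in X.
\end{equation}
It shows that the Green functions are finite and that $G_b^b\leq1/(1-\rho)$. A sub-Markov chain spends the largest expected time at $b$ when it starts from $b$, so
\begin{equation}
\label{upper}
G_b^1\,b(x)\leq 1/(1-\rho),\qquad x\in D.
\end{equation}

For a lower bound, let $\mathscr{S}$ be the set of linear forms $\varphi$ on $A$ such that $\varphi(1)=1$ and $0\leq\varphi(Wf)\leq\varphi(f)$ for all $f\in A_+$. By irreducibility, each $b\in B$ satisfies $b\preceq CW^n$ and $1\preceq CbW^{n'}$ for some $C,n,n'$. Hence $1/C\leq\varphi(b)\leq C$ on $\mathscr{S}$. So $\mathscr{S}$ is convex and compact, and $D$, the set of its multiplicative elements, is compact.

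For $f\in A_+\setminus\{0\}$, the map $T_f:\varphi\mapsto\varphi(f\,\cdot)/\varphi(f)$ is continuous from $\mathscr{S}$ to itself. It follows that $\|f\|=\max_{\mathscr{S}}\varphi(f)$ is submultiplicative on $A_+$; it is also increasing. The form $f\mapsto\sum_n[b](fW^n)/G_b^1$ belongs to $\mathscr{S}$, and evaluating it at $b$ gives
\begin{equation}
\label{lower}
G_b^1\geq 1/\|b\|.
\end{equation}

\begin{prop}
\label{duality}
For $a\in B$, we have $\lim_{k}\|a^k\|^{1/k}=\max_Da$.
\end{prop}

\begin{proof}
Call $r$ the limit. Clearly $r\geq\max_Da>0$. By submultiplicativity there are $\varphi_k\in\mathscr{S}$ with $\varphi_k(a^k)\geq r^k$. Let $\varphi\in\mathscr{S}$ be proportional to $\sum_k(k+1)^{-2}\varphi_k$. For $s>r$ define $\psi_s\in\mathscr{S}$ by
\[
\psi_s(f)=\frac1{Z_s}\sum_{k\geq0}(k+1)^2s^{-k}\varphi(a^kf),
\]
where $Z_s$ is the normalizing constant. Then $Z_s\to\infty$ as $s\downarrow r$. For $f\in A_+$ we deduce
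\[
0\leq s\psi_s(f)-\psi_s(af)\leq\frac{s\|f\|}{Z_s}\sum_{k\geq0}(2k+1)s^{-k}\varphi(a^k)\longrightarrow0 .
\]
So the set of $\psi\in\mathscr{S}$ with $\psi(a\,\cdot)=r\psi$ is not empty. It is convex, compact, and stable under all the $T_f$, because $A$ is commutative.

Given $b\in B$, the Schauder--Tychonoff theorem provides a fixed point of $T_b$ in this set, say with $\psi(b\,\cdot)=r_b\psi$. Imposing this equation gives a smaller non-empty set with the same three properties. We repeat this along an enumeration of $B$. A point $x$ of the intersection is multiplicative, so $x\in D$ and $a(x)=r$.
\end{proof}

The next result turns logarithmic estimates into limits of Martin kernels. It does not use (H1) or (H2).

\begin{prop}
\label{ratio}
Let $\beta_k\in B$ and $s_k\to\infty$. Suppose that $x\in D$ and $\tilde x\in X$ satisfy
\[
\liminf_k s_k^{-1}\ln\big(G^1_{\beta_k}\beta_k(x)\big)\geq0,\qquad\liminf_k s_k^{-1}\ln\big(G^1_{\beta_k}\beta_k(\tilde x)\big)>0.
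\]
Then $W(x)=1$, and $G^a_{\beta_k}/G^1_{\beta_k}\to a(x)$ for all $a\in B$.
\end{prop}

\begin{proof}
Take any decomposition $W^N=u_1+\dots+u_I$ into non-zero elements of $A_+$, with $N\geq1$, and set $V=1+W+\dots+W^{N-1}$. For a word $\omega=(i_1,\dots,i_j)$, $j\geq0$, put $u_\omega=u_{i_1}\cdots u_{i_j}$. The formula
\[
\mathbb{P}_k(\omega)=[\beta_k](Vu_\omega)/G^1_{\beta_k}
\]
defines a probability on words, invariant under permutations of the letters. By (\ref{trivial}), for every $x'\in X$,
\begin{equation}
\label{words}
\mathbb{P}_k(\omega)\leq\frac{V(x')\,u_\omega(x')}{G^1_{\beta_k}\,\beta_k(x')}.
\end{equation}
The sum of $u_\omega(x')$ over the words of length $j$ is $W(x')^{Nj}$. Taking $x'=\tilde x$, we find $\delta>0$ such that the words of length less than $\delta s_k$ have a total probability tending to $0$.

Now take $x'=x$. If $W(x)<1$, the other words would also have a total probability tending to $0$, which is absurd. So $W(x)=1$, and $(u_i(x))_i$ is a probability vector. Fix $\epsilon>0$, and consider the words of length at least $\delta s_k$ in which the frequency of some letter $i$ differs from $u_i(x)$ by more than $\epsilon$. By Hoeffding's inequality, their total probability is at most $e^{o(s_k)}\sum_{j\geq\delta s_k}e^{-2\epsilon^2j}$, which tends to $0$. Hence the frequencies converge in probability to the $u_i(x)$.

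By permutation invariance, the probability that the first letter is $1$ tends to $u_1(x)$. This probability equals $\sum_n[\beta_k](u_1W^n)/G^1_{\beta_k}$. By irreducibility, we can choose for $u_1$ a positive multiple of any given $a\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Set $F(\xi)=\max_D\ell_\xi$, and let $\lambda_k/s_k\to\xi\neq0$ with $s_k\to\infty$. We first prove that
\begin{equation}
\label{cramer}
s_k^{-1}\ln G^0_{\lambda_k}\to-F(\xi).
\end{equation}
The upper bound follows from (\ref{upper}). For the lower bound, cut $\LL$ into rational simplicial cones. After extraction we can write $\lambda_k=\mu_0+\sum_in_{k,i}\mu_i$, with fixed $\mu_0,\mu_1,\ldots\in\Lambda$ and integers $n_{k,i}\geq0$ such that $n_{k,i}/s_k\to\xi_i$.

For a large $R$, set $\mu=\sum_i\lfloor R\xi_i\rfloor\mu_i$ and $j_k=\lfloor(1-1/R)s_k/R\rfloor$. For large $k$ we have $\lambda_k=j_k\mu+\mu_0+\sum_in'_{k,i}\mu_i$ with $0\leq n'_{k,i}\leq Cs_k/R$, where $C$ does not depend on $R$. By (H1) and Proposition~\ref{duality},
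\[
\limsup_k s_k^{-1}\ln\|b_{\lambda_k}\|\leq\frac{1-1/R}{R}\,\max_D\ln b_\mu+\frac{C'}R .
\]
By (H2), the right-hand side tends to $F(\xi)$ as $R\to\infty$. With (\ref{lower}) this proves (\ref{cramer}).

Let $x$ be any maximizer of $\ell_\xi$ on $D$, and choose $\tilde x$ with $\ell_\xi(\tilde x)>F(\xi)$. By Proposition~\ref{ratio}, $W(x)=1$ and the Martin kernels converge to $x$ along $(\lambda_k)$. In particular the maximizer is unique, and therefore it depends continuously on $\xi$. This gives the two estimates, and shows that the Martin boundary is the set of the $x_\xi$.

Finally, any $x\in X$ with $W(x)=1$ is a positive harmonic function. It is thus the barycenter of a probability measure on the minimal boundary, whose points are multiplicative. Under this measure each $b\in B$ has mean $b(x)$ and second moment $b(x)^2$. So the measure is the Dirac mass at $x$, and $x$ is a minimal boundary point.
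\end{proof}

The same words give an inequality for the length functions.

\begin{prop}
\label{support}
Under the assumptions of Theorem~\ref{general}, let $x=x_\xi$ and let $W^N=u_1+\dots+u_I$ with $u_i\in A_+\setminus\{0\}$. There is $t>0$ such that, on $X$,
\[
\ell_\xi-\ell_\xi(x)\leq t\,\Phi,\qquad\text{where}\quad\Phi=\sum_iu_i(x)\ln\frac{u_i}{u_i(x)}.
\]
\end{prop}

\begin{proof}
Take $\beta_k=b_{\lambda_k}$ with $\lambda_k/k\to\xi$. We use (\ref{words}) at a point where $W<1$, together with (\ref{cramer}). It shows that the words longer than $Ck$ are negligible if $C$ is large. By the proof of Proposition~\ref{ratio}, there is then $j_k\in[\delta k,Ck]$ and a set of words of length $j_k$, of probability at least $1/(2Ck)$, whose frequencies are uniformly $u_i(x)+o(1)$.

For these words, $u_\omega(x')=u_\omega(x)\exp(j_k\Phi(x')+o(k))$. Summing (\ref{words}) over them gives $G^0_{\lambda_k}b_{\lambda_k}(x')\leq\exp(j_k\Phi(x')+o(k))$. We conclude by (\ref{cramer}), along a subsequence for which $j_k/k$ has a limit $t$.
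\end{proof}

\emph{In the rest of this section, $A$ is of type} (C). Let $\Pi\subset\Z^d$ be the monoid generated by the columns of the exchange matrix, which are linearly independent. By \cite[Theorem 0.3 and Section 3]{GHKK}, we have $b_{e_i}=z_i$, and $b_\lambda$ is a Laurent polynomial of the form
\begin{equation}
\label{pointed}
b_\lambda=z^\lambda+\sum_{m\in\Pi\setminus\{0\}}c_{\lambda,m}z^{\lambda+m},\qquad c_{\lambda,m}\geq0 .
\end{equation}
A point of $X$ extends to the ring of Laurent polynomials, which is why $X=\R^d$.

Let us check that the basis has highest weights. By positivity, the indices of the theta functions occurring in $b_\lambda b_\mu$ lie in $\lambda+\mu+\Pi$. Among them only $b_{\lambda+\mu}$ contains $z^{\lambda+\mu}$, and (H1) follows. So $\ln b_\lambda(x)$ is subadditive in $\lambda\in\Z^d$, hence equal to $\ell_\lambda(x)+o(|\lambda|)$ with $\ell$ sublinear in $\lambda$. These functions are convex in $x$, so the estimate is locally uniform and $\ell$ is continuous. Since $\ell_\xi(x)\geq\langle\xi,x\rangle$, (H2) holds.

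On the open cone of the $x$ that are negative on $\Pi\setminus\{0\}$, (\ref{pointed}) also gives $\ell_\xi(x)\leq\langle\xi,x\rangle+\ell_\xi(0)$. Therefore
\begin{equation}
\label{separate}
\ell_\xi-\ell_{\xi'}\text{ is constant only if }\xi=\xi'.
\end{equation}

We now let $W$ vary. We call $(x,v)\in\R^d\times\mathbb{S}^{d-1}$ a \emph{normal} of an irreducible $W$ if $W(x)=1$ and $\dd W(x)$ is a positive multiple of $v$. This forces $\inf W<1$. Let $\mathscr{N}$ be the set of the normals of all irreducible elements.

\begin{prop}
\label{normals}
If $(x,v)$ is a normal of $W$, there is exactly one unit vector $\xi$ with $x_\xi=x$, and it depends only on $(x,v)$. The function $\ell_\xi$ is differentiable at $x$, and $\dd\ell_\xi(x)$ is a positive multiple of $v$. The map $(x,v)\mapsto(x,\xi)$ is a homeomorphism from $\mathscr{N}$ onto an open subset $\mathscr{G}$ of $\R^d\times\mathbb{S}^{d-1}$.
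\end{prop}

\begin{proof}
We say that an irreducible element is \emph{full} if it charges $1,z_1,\dots,z_d$. Replacing $W$ by $(1-\kappa+\kappa W)^N$, $0<\kappa<1$, changes neither $\{W\leq1\}$ nor the normals. So we may work with full elements.

\medskip

$\bullet$ \emph{Independence of $W$.} Let $W_0$ and $W_1$ have the normal $(x,v)$. By the previous remark we may assume $\dd W_0(x)=\dd W_1(x)$. Set $W_s=(1-s)W_0+sW_1$ and $D_s=\{W_s\leq1\}$. All the $D_s$ lie in the compact set $K=D_0\cup D_1$. Fix $\xi$, and let $J$ be the set of $s\in[0,1]$ such that $x$ maximizes $\ell_\xi$ on $D_s$. It suffices to show that $J$ is closed and open.

It is closed because $\{W_s<1\}$ is dense in $D_s$, by convexity. Let $s\in J$, and apply Proposition~\ref{support} to the decomposition of $W_s$ on the basis. Then $\ln W_s(x')-\Phi(x')$ is the relative entropy of $(u_i(x))_i$ with respect to $(u_i(x')/W_s(x'))_i$. Since $W_s$ is full, $x'\in K$ is a Lipschitz function of the latter vector. So Pinsker's inequality gives $\Phi(x')\leq\ln W_s(x')-c|x'-x|^2$ on $K$, with $c>0$. On the other hand, for $x'\in D_{s'}$,
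\[
\ln W_s(x')\leq W_s(x')-W_{s'}(x')\leq C|s-s'|\,|x'-x|^2 .
\]
If $s'$ is close to $s$, we get $\Phi\leq0$ on $D_{s'}$, and thus $s'\in J$.

\medskip

$\bullet$ \emph{Existence and uniqueness of $\xi$.} Existence is part of Theorem~\ref{general}. Proposition~\ref{support} with $N=I=1$ gives
\begin{equation}
\label{touch}
\ell_\xi-\ell_\xi(x)\leq t\ln W .
\end{equation}
As $\ell_\xi$ is convex, it is differentiable at $x$, with $\dd\ell_\xi(x)=t\,\dd W(x)$.

Suppose that $x_\xi=x_{\xi'}=x$, and rescale $\xi$ and $\xi'$ so that both differentials equal $\dd W(x)$. Let $\lambda_k/k\to\xi'$ and $f_k=k^{-1}\ln b_{\lambda_k}$. By convexity, $\dd f_k(x)\to\dd W(x)$. Fix $\epsilon\in(0,1)$. There are $\eta_{k,i}\to0$ such that $U_k=W+\sum_i\eta_{k,i}(z_i-z_i(x))$ satisfies
\[
(1-\epsilon)\,\dd f_k(x)+\epsilon\,\dd U_k(x)=\dd W(x).
\]
For large $k$, the element $(1-\epsilon)b_{\lambda_k}/b_{\lambda_k}(x)+\epsilon U_k^k$ is irreducible and has the normal $(x,v)$. By the first step, we may apply Proposition~\ref{support} to $\xi$ and to this sum of two terms:
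\[
\ell_\xi-\ell_\xi(x)\leq tk\big[(1-\epsilon)(f_k-f_k(x))+\epsilon\ln U_k\big].
\]
Comparing the differentials at $x$ shows that $tk=1$. Letting $k\to\infty$ and then $\epsilon\to0$, we get $\ell_\xi-\ell_\xi(x)\leq\ell_{\xi'}-\ell_{\xi'}(x)$. By symmetry this is an equality, and $\xi=\xi'$ by (\ref{separate}).

\medskip

$\bullet$ \emph{Openness.} If $(x',v')$ is close to $(x,v)$, we can change the coefficients of $1,z_1,\dots,z_d$ in $W$, continuously in $(x',v')$, so as to obtain a full element with the normal $(x',v')$. So $\mathscr{N}$ is open. The argument that showed $J$ to be closed shows that $\xi$ is a continuous function of $(x,v)$. The map $(x,v)\mapsto(x,\xi)$ is injective, since $v$ is the direction of $\dd\ell_\xi(x)$. We conclude by invariance of domain.
\end{proof}

\section{Explicit expression of the Green functions}
\label{explicit}

From now on $A$ is of type (S) or (C). By a \emph{chart} we mean a volume preserving diffeomorphism $y$ from an open subset $O$ of $\M$ onto an open subset of $\R^d$, such that each $f\in A_+$ has on $O$ a convergent expansion
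\[
f=\sum_{m\in\Z^d}\hat f(m)e^{\langle m,y\rangle},\qquad\hat f(m)\geq0,
\]
and such that the exponents occurring in these expansions generate $\Z^d$. The expansions are unique, so $f\mapsto\hat f$ turns products into convolutions. For $x\in O$ and $f\neq0$, we define a probability measure on $\Z^d$ by
\[
\nu_x^f(m)=\hat f(m)e^{\langle m,y(x)\rangle}/f(x).
\]
Its mean and its covariance are the first two derivatives of $\ln f$ in the coordinates $y$. In particular, \emph{$\ln f$ is convex in every chart}. If $W$ is irreducible, the support of $\nu_x^W$ generates $\Z^d$ and one of its convolution powers charges $0$, so its covariance is positive definite.

A chart is \emph{adapted} to $\lambda\in\Lambda$ if there is $m_\lambda\in\Z^d$ such that $\ell_\lambda=\langle m_\lambda,y\rangle$ on $O$ and $[b_\lambda]f=\hat f(m_\lambda)$ for all $f\in A_+$.

\begin{thm}
\label{charts}
Every $\lambda\in\Lambda\setminus\{0\}$ has an adapted chart. In case {\rm(S)} it is defined on $O=\M$ and is also adapted to $0$. In case {\rm(C)} it is defined on $O=\{x:(x,\lambda/|\lambda|)\in\mathscr{G}\}$. If $x\in O$ and $W(x)=1$, then
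\begin{equation}
\label{expression}
G_\lambda^\mu=b_\mu(x)\,e^{-\ell_\lambda(x)}\sum_{n\geq0}\big(\nu_x^{b_\mu}*(\nu_x^W)^{*n}\big)(m_\lambda).
\end{equation}
\end{thm}

Formula (\ref{expression}) follows at once from the definitions, so we only have to construct the charts.

\begin{proof}[Proof in case {\rm(S)}]
Let $\alpha_1,\dots,\alpha_n$, $n=3g-3$, be a pants decomposition containing the components of $\lambda$, and let $L_i=2\ell_{\alpha_i}$ be the length of $\alpha_i$.

\medskip

$\bullet$ \emph{The coordinates.} Cut each pair of pants into a white and a black ideal triangle, whose three vertices spiral around the three boundary curves \cite[\S3.9]{WTh1}. Each triangle marks each of its edges at the foot of the perpendicular from the opposite vertex. The \emph{shear} of an edge is the signed distance between its two marks. In the pants bounded by $\alpha_i,\alpha_j,\alpha_k$, it has the form $(\pm L_i\pm L_j\pm L_k)/2$.

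In the universal cover, each side of a lift of $\alpha_i$ is approached by a fan of triangles, whose common vertex is an endpoint of the lift. Each triangle of the fan marks the lift, at its intersection with the horocycle centered at this vertex and passing through two marks of the triangle. The signed distance between the marks of two triangles is a signed sum of the shears of the edges that separate them. The white marks project to one point of $\alpha_i$, the \emph{base point} of that side.

Let $\tau_i$ be the distance from one base point of $\alpha_i$ to the other, counted to the left when crossing $\alpha_i$ and followed by continuity on $\M$. It differs from the Fenchel--Nielsen twist by a smooth function of $L$. So $(L,\tau)$ is a diffeomorphism onto $(0,\infty)^n\times\R^n$, and $\prod\dd L_i\,\dd\tau_i$ is the Weil--Petersson volume \cite{Wol}.

Let $\mathscr{E}$ be the lattice of the linear forms $\frac12\sum(p_i\tau_i+q_iL_i)$, where $p,q\in\Z^n$ and $p_i+p_j+p_k$ is even for each pair of pants. These $2g-2$ parity conditions have rank $2g-3$, so $\mathscr{E}$ has covolume $2^{2g-3}2^{-2n}=2^{3-4g}$. Any basis $y$ of $\mathscr{E}$ is therefore a volume preserving system of coordinates.

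\medskip

$\bullet$ \emph{The expansions.} A geodesic with a marked point and a crossing direction determines an element of $\mathrm{PSL}_2(\R)$. If the mark slides a distance $s$ to the left, or moves forward along a horocyclic arc of length $h$ centered at one of the endpoints, this element is multiplied on the right by one of
\begin{equation}
\label{matrices}
\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\h&1\end{pmatrix}.
\end{equation}
Crossing a triangle from mark to mark corresponds to $h=1$. Crossing the infinite part of a fan corresponds to a convergent series $h=\sum_ke^{s_k}$, with one term for each triangle, the $s_k$ being signed sums of shears.

A geodesic crossing a lifted pair of pants meets a fan, finitely many triangles, and another fan. So one passes from a base point on the first boundary geodesic to a base point on the second by a finite product of matrices (\ref{matrices}), whose pattern does not depend on the point of $\M$. The total slide is a signed sum of the shears along a chain of triangles from a white one to a white one. It has an even number of terms, so it is an integer combination of the $L_i$. It does not change if the crossing is reversed.

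Let $\gamma$ be an essential simple closed curve other than the $\alpha_i$. Its holonomy is conjugate to a product of such matrices and of slides $\tau_i+jL_i$, $j\in\Z$, one for each crossing of an $\alpha_i$. Let $2\sigma_\gamma$ be the sum of all the slides. Expanding the trace of the $k$-th power gives
\begin{equation}
\label{trace}
2\cosh(k\ell_\gamma)=e^{k\sigma_\gamma}+e^{-k\sigma_\gamma}+\text{a convergent sum of exponentials}.
\end{equation}
The coefficients are non-negative, and each exponent differs from $k\sigma_\gamma$ by an integer combination of the $\tau_i$ and the $L_i/2$. Formula (\ref{trace}) also holds for $\gamma=\alpha_i$, with $\sigma_{\alpha_i}=L_i/2$.

For a multicurve $\mu=\sum k_j\gamma_j$, set $\sigma_\mu=\sum k_j\sigma_{\gamma_j}$, and put $\mu$ in Dehn's normal form \cite[\S1.2]{PH}. In the pants, $\mu$ consists of standard arcs determined by its intersection numbers $p_i$ with the $\alpha_i$. Near $\alpha_i$, it consists of $p_i$ arcs with total winding $q_i$, or of $q_i$ copies of $\alpha_i$ if $p_i=0$. Hence
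\[
\sigma_\mu=\frac12\sum_i\big(p_i\tau_i+(q_i+c_i(p))L_i\big),
\]
where the integers $c_i(p)$ depend only on $p$. So the $\sigma_\mu$ lie in $\mathscr{E}$ and generate it, and $y$ is a chart. Moreover $\sigma_\mu$ determines $(p,q)$, hence $\mu$.

\medskip

$\bullet$ \emph{The constant terms.} Let $\mu=\sum_{j=1}^rk_j\gamma_j$ with $r\geq1$. By (\ref{trace}),
\[
b_\mu=\prod_j\big(e^{k_j\sigma_{\gamma_j}}+e^{-k_j\sigma_{\gamma_j}}\big)+R,
\]
where $R$ has non-negative coefficients. A relation $\sum\pm k_j\sigma_{\gamma_j}=0$ would give two different multicurves with the same $\sigma$, so the product has no constant term. The product is at least $2^r$, whereas $b_\mu\to2^r$ when all the $\gamma_j$ are pinched. So $\inf R=0$, and $R$ has no constant term either. Thus $\hat b_\mu(0)=0$ for $\mu\neq0$: the chart is adapted to $0$.

\medskip

$\bullet$ \emph{The coefficient of $e^{\ell_\lambda}$.} We have $\ell_\lambda=\sigma_\lambda\in\mathscr{E}$, and we must show that the coefficient of $e^{\ell_\lambda}$ in $b_\mu$ is $\delta_{\lambda,\mu}$. Write $\mu=\mu_0+\mu_1$, where $\mu_0$ collects the components that are among the $\alpha_i$. If $\mu_1=0$ the claim is clear. Suppose that $\mu_1\neq0$ and that the coefficient is positive. Then $e^{\ell_\lambda}\leq Cb_\mu$ on $\M$.

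If a simple closed curve is not a component of $\mu$, it can be made arbitrarily long while $b_\mu$ stays bounded. Indeed, we pinch $\mu$ if the curve crosses it, and otherwise we use a pants decomposition containing both. So every component of $\lambda$ is a component of $\mu_0$. Since $b_\mu=b_{\mu_0}b_{\mu_1}$, the expansion of $b_{\mu_1}$ contains a term $\exp(\sum j_i\ell_{\alpha_i})$, where the $j_i$ are integers and only components of $\mu_0$ occur. Then $\mu_1+\sum|j_i|\alpha_i$ is a non-empty multicurve whose bracelet has a constant term. This contradicts the previous step.
\end{proof}

\begin{proof}[Proof in case {\rm(C)}]
We use the following facts from \cite[Sections 1, 3 and 6]{GHKK}. For a generic $\zeta\in\R^d$, broken lines ending at $\zeta$ define an algebra morphism $\iota_\zeta$ from $A$ to the formal Laurent series supported by finitely many translates of $\Pi$. It depends only on the ray of $\zeta$, and:
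\begin{itemize}
\item[(a)] $\iota_\zeta b_\mu$ has the form (\ref{pointed}), with a possibly infinite sum, and each of its coefficients takes finitely many values as $\zeta$ varies;
\item[(b)] given $\mu$ and $\mu'$, the coefficient of $z^{\mu'}$ in $\iota_\zeta b_\mu$ is $\delta_{\mu,\mu'}$ when $\zeta$ is close enough to $\mu'$;
\item[(c)] to any finite order, $\iota_\zeta$ is a composition of substitutions $z^m\mapsto z^mf^{\langle n,m\rangle}$, where $f$ is a series in one monomial $z^v$ and $\langle n,v\rangle=0$.
\end{itemize}
The substitutions in (c) preserve $\bigwedge_i\dd z_i/z_i$, so that
\begin{equation}
\label{jacobian}
\det\big(z_j\,\partial_{z_j}\iota_\zeta z_i\big)_{i,j}=\prod_i\iota_\zeta z_i .
\end{equation}
Let $\iota$ be a coefficientwise limit of the $\iota_\zeta$ along a sequence $\zeta\to\lambda$. It is an algebra morphism satisfying (\ref{jacobian}), and $\iota b_\mu$ has the form (\ref{pointed}). By (b), for all $k\geq1$ the coefficient of $z^{k\lambda}$ in $\iota f$ is $[b_{k\lambda}]f$. For $f\in A_+$, we write $\iota f(y)\in[0,\infty]$ for the sum of the series at $z_i=e^{y_i}$. We must find where these formal series converge.

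Let $x\in O$. By Proposition~\ref{normals}, there is an irreducible $U$ with $\inf U<1$ for which $x$ is the point $x_\lambda$. Consider the convex set
\[
E=\{y\in\R^d:\iota U(y)\leq1,\ \langle\lambda,y\rangle\geq\ell_\lambda(x)\}.
\]
We show that $E$ is not empty. For a large $R$, let $u_R$ be the sum of the terms of $\iota U$ whose exponents have norm at most $R$. It is an irreducible Laurent polynomial, because $\iota b_{\pm e_i}$ contains $z^{\pm e_i}$. Its Green function from $0$ to $k\lambda$ is at most that of $U$. In particular it is finite, so $\min u_R\leq1$: otherwise, the local limit theorem for the centered walk obtained by tilting $u_R$ at its minimum would make it infinite.

Now apply the logarithmic estimate of Theorem~\ref{general} along $(k\lambda)_k$, both to $(1-1/R)u_R$ and to $U$. It shows that the compact set
\[
\{y:(1-1/R)u_R(y)\leq1,\ \langle\lambda,y\rangle\geq\ell_\lambda(x)\}
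\]
is not empty. These sets decrease to $E$ as $R\to\infty$.

If $y\in E$, then by irreducibility all the series $\iota f$ converge at $y$. So $f\mapsto\iota f(y)$ is a point $x'$ of $X$ with $U(x')\leq1$. As $\iota b_{k\lambda}$ contains $z^{k\lambda}$, we have $\ell_\lambda(x')\geq\langle\lambda,y\rangle\geq\ell_\lambda(x)$. The maximizer being unique, $x'=x$, and therefore
\begin{equation}
\label{section}
\iota f(y)=f(x)\quad\text{for all }f\in A_+,\qquad\langle\lambda,y\rangle=\ell_\lambda(x).
\end{equation}
In particular the strictly convex function $\iota U$ equals $1$ on $E$, so $E$ is a single point $y(x)$. It is the only solution of (\ref{section}), hence it does not depend on $U$.

The map $x\mapsto y(x)$ is injective by (\ref{section}). It is locally bounded, since
\begin{equation}
\label{bounded}
e^{\pm y_i(x)}\leq b_{\pm e_i}(x).
\end{equation}
If $x_k\to x$, any limit point of $y(x_k)$ lies in $E$ by Fatou's lemma, so the map is continuous. By invariance of domain, $y(O)$ is open. On this set the series converge and are analytic, and by (\ref{jacobian}) the inverse map $y\mapsto(\ln\iota z_i(y))_i$ has Jacobian $1$. Hence $y$ is a chart adapted to $\lambda$, with $m_\lambda=\lambda$.
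\end{proof}

\section{Proof of Theorem~\ref{main}: asymptotic of the Green functions}
\label{asymptotic}

\paragraph{Beginning of the proof.}
In case (S) we use the following classical facts, see \cite{Ker} and \cite[Theorem 5.1]{WTh2}. The function $\ell_\xi(x)$ is smooth in $x$, and it is continuous in $(\xi,x)$ together with its differential. For each $x$,
\begin{equation}
\label{cotangent}
\xi\mapsto\dd\ell_\xi(x)\ \text{ is a homeomorphism from $\LL$ onto $T_x^*\M$}.
\end{equation}
The set $\Lambda$ is closed and discrete in $\LL$, and the rays of simple closed curves are dense. Finally $\ell_\xi$ is unbounded for $\xi\neq0$, and the total length of a filling family of curves is proper.

In both cases, irreducibility implies that $W$ is proper on $\M$. Moreover $\ln W$ has a positive definite Hessian in a global chart with convex image: in case (C) we take $y=x$. This gives the assertions of (ii) on $x_0$, and shows that in (i) $\dd W$ does not vanish on $\{W=1\}$.

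Consider now (i). In case (C), the assertions preceding (\ref{asymp1}) follow from Theorem~\ref{general}, Proposition~\ref{normals} and Theorem~\ref{charts}. In case (S), they hold for multicurves, because in an adapted chart we are maximizing a non-zero linear form on a smooth strictly convex body. We return to general laminations at the end.

Replacing $W$ by $(1+W)/2$ doubles the Green functions. It also doubles the right-hand side of (\ref{asymp2}), since $Q$ is halved. The same is true for (\ref{asymp1}): $\dd W$ is halved, and $Q_\lambda$ changes by a multiple of $\dd W\otimes\dd W$, which does not affect $\det Q_\lambda\,Q_\lambda^*(\dd W)$. So we may assume that $W$ charges $1$.

It is enough to prove the asymptotic along a subsequence of any given sequence $\lambda_k\to\infty$. Set $x_k=x_{\lambda_k}$ in (i) and $x_k=x_0$ in (ii). We may assume that $x_k\to x_*$, and in case (C) that $\xi_k=\lambda_k/|\lambda_k|\to\xi_*$. Let $y_k$ be the chart adapted to $\lambda_k$.

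In case (C), we have $(x_*,\xi_*)\in\mathscr{G}$. In (i) this is because $x_*=x_{\xi_*}$. In (ii), perturbing a large power of $W$ shows that $(x_0,v)\in\mathscr{N}$ for all $v$. Then $v\mapsto\xi$ is a continuous injection of the sphere into itself, hence is onto. Since $\mathscr{G}$ is open, in all cases the charts $y_k$ are defined, for large $k$, on a fixed small coordinate ball $O$ around $x_*$.

\paragraph{Uniform exponential moments.}
The charts $y_k$ will be controlled by the fact that many functions are convex in all of them. We claim that, if $O$ is small enough, there are functions $f_{k,1},\dots,f_{k,I}$ on $O$, convex in the chart $y_k$ and bounded in $C^2(O)$ uniformly in $k$, such that
\begin{equation}
\label{span}
\max_i\,\dd f_{k,i}(x)v\geq c|v|,\qquad x\in O,\ v\in\R^d,
\end{equation}
with $c>0$ independent of $k$.

In case (S), by (\ref{cotangent}), finitely many simple closed curves $\gamma_i$ have differentials $\dd\ell_{\gamma_i}(x_*)$ that positively span the cotangent space. We take $f_{k,i}=\ln b_{\gamma_i}$.

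In case (C), let $U$ be a full element with the normal corresponding to $(x_*,\xi_*)$. We take the functions $\ln b$ for the $b\in B$ charged by $U$, and the function $-\ell_{\xi_k}$, which is linear in $y_k$. The covectors $\dd\ln b(x_*)$ span the cotangent space, and $\dd\ell_{\xi_*}(x_*)$ is a combination of them with positive coefficients. By convexity, $\dd\ell_\xi(x)$ is continuous on $\mathscr{G}$. This gives (\ref{span}). For the bound in $C^2$, apply (\ref{touch}) at $x\in O$ with the element $U'$ close to $U$ whose normal corresponds to $(x,\xi_k)$. We get $0\leq\dd^2\ell_{\xi_k}(x)\leq t\,\dd^2\ln U'(x)$, where $t=|\dd\ell_{\xi_k}(x)|/|\dd U'(x)|$ is bounded. The claim is proved.

\medskip

Let $\gamma(s)$ be a curve in $O$ that is a straight line, travelled at constant speed, in the chart $y_k$. For each $i$,
\[
0\leq(f_{k,i}\circ\gamma)''=\dd^2f_{k,i}(\gamma',\gamma')+\dd f_{k,i}(\gamma'').
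\]
Using (\ref{span}) with $v=-\gamma''$, we obtain
\begin{equation}
\label{acceleration}
|\gamma''|\leq C|\gamma'|^2,
\end{equation}
with $C$ independent of $k$. If $\gamma(0)=x_k$ and $|\gamma'(0)|=1$, the speed therefore stays below $2$ for a time $r>0$ independent of $k$. Taking $r$ small, the curve stays in a fixed compact subset of $O$, and so it is defined up to time $r$.

Set $J_k=\dd y_k(x_k)$, and write $\nu_k^f$ for the measure $\nu_{x_k}^f$ in the chart $y_k$. We have shown that $y_k(x_k)+J_kv\in y_k(O)$ for $|v|\leq r$. Hence, for every $f\in A_+\setminus\{0\}$,
\begin{equation}
\label{moments}
\sum_m\nu_k^f(m)\,e^{\langle J_k^{T}m,v\rangle}\leq\frac{\sup_Of}{f(x_k)},\qquad|v|\leq r .
\end{equation}

\paragraph{Compactness of the homogeneous walks.}
We now show that the matrices $J_k$ may be assumed bounded.

In case (C), (\ref{bounded}) gives $\nu_k^{z_i}(e_i)\geq1/(z_ib_{-e_i})(x_k)$, which is bounded below. By (\ref{moments}), the vectors $J_k^Te_i$ are bounded.

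In case (S), the mean of $J_k^Tm$ under $\nu_k^{b_{\gamma_i}}$ is $\dd\ln b_{\gamma_i}(x_k)$, and these covectors converge to a spanning family. By (\ref{moments}), they still span if the means are restricted to $|J_k^Tm|\leq R$, for a large fixed $R$. So the lattice $J_k^T\Z^d$ contains $d$ independent vectors of norm at most $R$, and thus has a basis of vectors of norm at most $dR$. Composing $y_k$ with an element of $\mathrm{GL}_d(\Z)$, we make $J_k$ bounded.

The charts preserve the volume, so $|\det J_k|$ has a positive limit. After extraction, $J_k$ converges to an invertible matrix. By (\ref{moments}) and a diagonal extraction, each sequence $\nu_k^f$ converges to a probability measure $\nu^f$ on $\Z^d$, with a uniformly bounded exponential moment. We set $m_k=m_{\lambda_k}$. Then $J_k^Tm_k=\dd\ell_{\lambda_k}(x_k)$, and $|m_k|\to\infty$, by (\ref{cotangent}) in case (S).

\paragraph{Aperiodicity of the limit.}
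The measure $\nu^W$ charges $0$. We show that the group $H$ generated by its support is $\Z^d$. Each $f\in A_+$ satisfies $f\preceq CW^N$ for some $C$ and $N$, so $H$ is also the group generated by the supports of all the $\nu^f$. In case (C) we have seen that $\nu^{z_i}(e_i)>0$, and we are done.

In case (S), $H$ has finite index, since the means of the $\nu^{b_{\gamma_i}}$ span $\R^d$. Adding to $W$ a non-negative combination of the $b_{\gamma_i}$ and normalizing, we obtain an irreducible $U$ that charges $1$, with $U(x_*)=1$ and $\dd U(x_*)=0$. The measure $\nu^U$ is centered and its support generates $H$. By (\ref{acceleration}), the second derivatives of $y_k^{-1}$ at $y_k(x_k)$ are bounded. Since $\dd U(x_k)\to0$, the determinant of the covariance of $\nu_k^U$ tends to $\Delta$, the determinant of the Hessian of $U$ at $x_*$.

The charts are adapted to $0$, so $(\nu_k^U)^{*n}(0)=[1]U^n/U(x_k)^n$. Letting $k\to\infty$ and applying the local limit theorem to $\nu^U$, we get
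\[
[1]U^n=(\nu^U)^{*n}(0)\sim[\Z^d:H]\,(2\pi n)^{-d/2}\Delta^{-1/2}.
\]
The same computation can be made at $x_*$ in one fixed chart. There the index is $1$, by the definition of a chart, and the left-hand side is unchanged. Hence $H=\Z^d$.

\paragraph{Summation of the local limit theorem.}
Let $a_k$ and $\Sigma_k$ be the mean and the covariance of $\nu_k^W$, and let $P_k^n=\nu_k^{b_\mu}*(\nu_k^W)^{*n}$. The measures $\nu_k^W$ converge to an aperiodic law, with uniform exponential moments. So the Fourier proof of the local limit theorem \cite[\S7]{Spi} is uniform for large $k$: as $n\to\infty$, uniformly in $k$ and $m$,
\begin{equation}
\label{llt}
P_k^n(m)=\frac{\exp\big(-\Sigma_k^*(m-na_k)/(2n)\big)+o(1)}{(2\pi n)^{d/2}(\det\Sigma_k)^{1/2}}.
\end{equation}
The resulting bound $O(n^{-d/2})$ is also uniform under small exponential tilts. Tilting by a vector of norm $c/\sqrt n$ in the direction of $m-na_k$, we obtain for all $n\geq1$
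\begin{equation}
\label{domination}
P_k^n(m)\leq Cn^{-d/2}\exp\big(-c|m-na_k|/\sqrt n\big).
\end{equation}
The term $P_k^0(m_k)$ is exponentially small in $|m_k|$.

\medskip

In (i), write $t_k=t_{\lambda_k}$. In the chart $y_k$ we have $\dd W(x_k)=a_k$, $m_k=t_ka_k$ and $Q_{\lambda_k}=t_k\Sigma_k$. The vectors $a_k$ have a non-zero limit, so $t_k\to\infty$. Put $n=t_k+s\sqrt{t_k}$. By (\ref{domination}), the terms with $|s|>R$ contribute at most $\epsilon(R)t_k^{-(d-1)/2}$, with $\epsilon(R)\to0$ as $R\to\infty$. By (\ref{llt}), the other terms form a Riemann sum. Thus
\[
\sum_nP_k^n(m_k)\sim\frac{\sqrt{t_k}\int_\R e^{-s^2\Sigma_k^*(a_k)/2}\,\dd s}{(2\pi t_k)^{d/2}(\det\Sigma_k)^{1/2}}=\big[(2\pi t_k)^{d-1}\det\Sigma_k\;\Sigma_k^*(a_k)\big]^{-1/2}.
\]
With (\ref{expression}), this is (\ref{asymp1}).

\medskip

In (ii), we have $a_k=0$, and in the chart $y_k$ we have $Q=\Sigma_k$ and $\dd\ell_{\lambda_k}(x_0)=m_k$. Put $n=s|m_k|^2$. The bound $s^{-d/2}e^{-c/\sqrt s}$ given by (\ref{domination}) is integrable because $d\geq3$. Thus
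\[
\sum_nP_k^n(m_k)\sim\int_0^\infty\frac{e^{-\Sigma_k^*(m_k)/(2n)}\,\dd n}{(2\pi n)^{d/2}(\det\Sigma_k)^{1/2}}=\frac{\Gamma(d/2-1)\,\Sigma_k^*(m_k)^{1-d/2}}{2\pi^{d/2}(\det\Sigma_k)^{1/2}}.
\]
With (\ref{expression}), this is (\ref{asymp2}).

\paragraph{Conclusion.}
It remains to treat the point $x_\xi$ of (i) for a general lamination $\xi\neq0$. Choose multicurves with $\lambda_k/s_k\to\xi$ and $s_k\to\infty$. Then $t_{\lambda_k}$ is of order $s_k$, and the computation above gives $s_k^{-1}\ln G^0_{\lambda_k}\to-\max\ell_\xi$, the maximum being taken on $\{x\in\M:W(x)\leq1\}$. Since $b_\lambda\geq e^{\ell_\lambda}$ and $\ell_\xi$ is unbounded, Proposition~\ref{ratio} applies to every maximizer $x$. So $W(x)=1$ and the Martin kernels converge to $x$. Bracelets separate the points of $\M$, hence the maximizer is unique. As $\dd\ell_\xi(x)\neq0$, it is a positive multiple of $\dd W(x)$. This completes the proof of Theorem~\ref{main}. \qed

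\begin{proof}[Proof of Corollary~\ref{martin}]
In (ii), $G_\lambda^\mu/G_\lambda^0\to b_\mu(x_0)$ as $\lambda\to\infty$, so the boundary is a point.

In (i), suppose that $\lambda\to\infty$ and that its ray converges to the ray of $\xi$. Then $x_\lambda\to x_\xi$, by uniqueness of the maximizer, and $G_\lambda^\mu/G_\lambda^0\to b_\mu(x_\xi)$. Different rays give different points $x_\xi$, by (\ref{cotangent}) in case (S) and by Proposition~\ref{normals} in case (C). So the Martin kernels converge if and only if the rays do. Minimality follows from the last paragraph of the proof of Theorem~\ref{general}.
\end{proof}

\paragraph{Comments on the method.}
Highest weights are enough to determine the Martin boundary, but not the polynomial correction in the Green functions. For the zero drift walk of SU(3), the asymptotic of \cite{Ras} has a factor that vanishes on the walls of the chamber, and nothing of the kind appears in Theorem~\ref{main}. The reason is that Weyl's formula writes $[b_\lambda]f$ as an alternating sum of several Laurent coefficients, whereas in Theorem~\ref{charts} a single coefficient is enough. We do not know whether the minimality statement of Theorem~\ref{general} holds for every positive basis of a finitely generated domain.

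\end{document}
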